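\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\bA}{\overline{\mathcal{A}}}
\newcommand{\bU}{\overline{\mathcal{U}}}
\newcommand{\bLP}{\overline{\mathcal{LP}}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\wt}{\widetilde}
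\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\title{Cluster generation of flat reductive monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song and Ye proved that the coordinate ring of the Vinberg monoid of a simply connected semisimple group is an upper cluster algebra, and asked whether it equals the ordinary cluster algebra. We show that it does exactly in type $A$, and we answer the same question for every flat reductive monoid with simply connected semisimple part. In all types, the ordinary cluster algebra is finitely generated, its normalization is the coordinate ring, and the two agree in all sufficiently dominant degrees. We also quantize the upper cluster structure and the classification.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\BC$, except in Section~\ref{sec:q}.

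\subsection{The Vinberg monoid}
Let $G$ be a simply connected semisimple group whose Dynkin diagram has vertex set $I$. Vinberg \cite{Vin95} attached to $G$ a reductive monoid $\Env G$ and a flat homomorphism
\[
\pi=(t_i)_{i\in I}:\Env G\longrightarrow \BC^I .
\]
Every flat reductive monoid $M$ with semisimple part $G$ is the pullback of $\pi$ along a homomorphism $A(M)\to\BC^I$, where $A(M)$ is the abelianization of $M$. The ring $\BC[\Env G]$ is graded by the weight lattice, and it is the total coordinate ring of the wonderful compactification $\bfX$ of the adjoint group \cite{Bri07}.

\subsection{Cluster algebras}
A seed defines two algebras $\bA\subset\bU$. The cluster algebra $\bA$ is generated by the cluster variables, and the upper cluster algebra $\bU$ consists of the functions which are Laurent in every cluster. The bars indicate that frozen variables are not inverted.

For the group itself, $\BC[G]=\bU$ by Qin and Yakimov \cite{QY25}. The equality $\BC[G]=\bA=\bU$ is due to Oya \cite{Oya25} outside type $F_4$, building on \cite{IOS23}, and to Desmet and Dey \cite{DD26} in type $F_4$. The quantum versions are in \cite{QY25,OQY25,Dey26}.

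The main theorem of Song and Ye \cite{SY25} gives a seed for which $\BC[\Env G]=\bU$ and the $t_i$ are frozen variables. They deduce upper cluster structures on flat monoids with $A(M)\simeq\BC^k$ and on reductive groups with derived group $G$. In \cite[Section~1.5]{SY25} they ask whether these algebras are ordinary cluster algebras, and whether their results can be quantized. The results on $\BC[G]$ do not decide the first question, since they say nothing about the fibres of $\pi$ on which some $t_i$ vanishes.

\subsection{Main results}
From now on $\bA\subset\BC[\Env G]$ is the cluster algebra of the seed of Song and Ye. Call a cluster structure of geometric type on $\BC[\Env G]$ \emph{compatible} if its clusters are log-canonical for the standard Poisson bracket and its cluster variables are eigenvectors for the two-sided action of the maximal torus of the unit group.

\begin{thmintro}[Theorem~\ref{thm:env}]\label{thm:1}
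We have $\bA=\BC[\Env G]$ if and only if $G$ is a product of special linear groups. For every other $G$, the ring $\BC[\Env G]$ is not generated by the cluster variables of any compatible cluster structure.
\end{thmintro}

The next theorem strengthens the theorem of Song and Ye in all types. It shows that $\bA$ still determines both $\Env G$ and $\bfX$.

\begin{thmintro}[Theorem~\ref{thm:norm}]\label{thm:2}
The algebra $\bA$ is finitely generated and $\BC[\Env G]$ is its normalization. The map $\Env G\to\Spec\bA$ is an open immersion on the nondegenerate locus, whose complement has codimension at least two. For every sufficiently dominant weight $\lambda$, the space $H^0(\bfX,\CL_\lambda)$ is spanned by products of cluster variables.
\end{thmintro}

For a flat reductive monoid $M$ with semisimple part $G$, let $\bA(M)\subset\BC[M]$ be the algebra generated over $\BC[A(M)]$ by the cluster variables. For the monoids and groups of \cite{SY25}, this is the ordinary cluster algebra of the seed constructed there. Put
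\[
K(M)=\{i\in I\mid t_i\text{ is not invertible on }M\}.
\]
A vertex $i$ is \emph{minuscule} if the fundamental weight $\omega_i$ is minuscule. A \emph{branch at $i$} is a connected component of $I\setminus\{i\}$ adjacent to $i$.

\begin{thmintro}[Theorem~\ref{thm:flat}]\label{thm:3}
We have $\bA(M)=\BC[M]$ if and only if
\begin{equation}\tag{$*$}\label{eq:star}
\text{every non-minuscule vertex has a branch disjoint from $K(M)$.}
\end{equation}
\end{thmintro}

Condition \eqref{eq:star} holds if $K=K(M)$ is empty, so every connected reductive group with simply connected derived group has an ordinary cluster algebra as its coordinate ring. For $G$ simple and $K\neq\varnothing$, it reads as follows. We use Bourbaki's numbering throughout.
\[
\begin{array}{c|l}
A_n&\text{any }K\\
B_n&K=\{1\}\\
C_n&K=\{n\}\\
D_n&K\subset\{k,k+1\}\text{ for some }k\le n-4,\text{ or}\\
&K\subset\{n-3,n-2,n-1,n\}\text{ and }\{n-3,n-1,n\}\not\subset K\\
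E_6&K=\{2\}\\
E_7,E_8,F_4,G_2&\text{no }K
\end{array}
\]

\begin{thmintro}[Theorems~\ref{thm:qU} \& \ref{thm:qA}]\label{thm:4}
Let $G$ be simple. The quantized coordinate ring of $\Env G$ over $\BZ[q^{\pm1/2}]$ is a quantum upper cluster algebra with no frozen variable inverted. Over $\BQ(q^{1/2})$, Theorem~\ref{thm:3} holds for the quantized monoids, with the same condition \eqref{eq:star}.
\end{thmintro}

\subsection{Strategy of the proof}
For Theorem~\ref{thm:2} we cover $\bfX$ by the $W\times W$-translates of the big cell. On each of them the unipotent coordinates split into two Schubert cells, as in the Bott--Samelson atlas of Lu and Yu \cite{LY19}. We find the seeds of these two cells as adjacent pieces of one seed of $\bA$, and apply the theorem of Goodearl and Yakimov \cite{GY21}. For the untranslated cell of a flag variety, comparable statements appear in \cite{GLS08,Kad22}.

For the negative results we must control all cluster variables at once. Since clusters are log-canonical \cite{KZ02,GSV10}, the Hamiltonian vector field of the logarithm of a cluster variable is locally finite. We restrict this field to translates of root subgroups $SL_2$ and find that the values of the variable on the Weyl group are rigid along the Bruhat order. At a non-minuscule vertex this forces a linear relation. The relation was suggested by Leclerc's imaginary vectors \cite{Lec03}, although the proof does not use them.

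\subsection{Future problems}
We do not rule out cluster algebra structures on $\BC[\Env G]$ which are not compatible in the above sense. Our proof also gives no explicit bound for ``sufficiently dominant'' in Theorem~\ref{thm:2}.

\section{Preliminaries}

\subsection{Cluster algebras}\label{sec:cl}
We consider seeds $\bfs=((x_p),(b_{pk}))$ of geometric type, where $p$ runs over all vertices and $k$ over the mutable ones. Frozen variables count as cluster variables. Let $\bLP(\bfs)$ be the ring of Laurent polynomials in the $x_p$ which are polynomial in the frozen variables. Then $\bU$ is the intersection of these rings over the mutation class. Negating the matrix does not change the cluster variables.

Put $\hat y_k=\prod_px_p^{b_{pk}}$, and let $y_k$ be its frozen part. By \cite[Corollary~6.3]{FZ07}, every mutable cluster variable has the form
\begin{equation}\label{eq:sep}
x^g\,F(\hat y)/F_{\rm trop}(y).
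\end{equation}
Here $x^g$ is a Laurent monomial in the mutable variables of $\bfs$, $F$ is a polynomial, both are independent of the frozen rows of the matrix, and $F_{\rm trop}$ is computed by replacing sums by coordinatewise minima of exponents. By \cite{GHKK18}, $F$ has nonnegative coefficients and constant term $1$, and distinct mutable variables have distinct nonzero vectors $g$.

\subsection{The Vinberg monoid}\label{sec:vin}
Let $I=\{1,\dots,r\}$. Fix a pinning of $G$, with maximal torus $T$ and maximal unipotent subgroups $U^\pm$. Let $X\supset X^+$ be the weight lattice and the dominant weights, $Q$ the root lattice, and $Q_J^+=\sum_{j\in J}\BN\alpha_j$ for $J\subset I$. Write $\lambda\le\mu$ if $\mu-\lambda\in Q^+_I$, and put $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ and $\rho=\sum_i\omega_i$.

As in \cite{FZ99}, let $\bar w\in G$ be the standard lift of $w\in W$, and define generalized minors by $\Delta_{u\omega_i,v\omega_i}(g)=\Delta^{\omega_i}(\bar u^{-1}g\bar v)$, where $\Delta^{\omega_i}(nhn')=h^{\omega_i}$ for $n\in U^-$, $h\in T$, $n'\in U^+$.

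Let $\BC[G]_\lambda$ be the space of matrix coefficients of the simple module $V(\lambda)$, let $f_\lambda$ be the component of $f\in\BC[G]$ in it, and let $\BC[G]_{\le\mu}=\bigoplus_{\lambda\le\mu}\BC[G]_\lambda$. By definition,
\[
R=\BC[\Env G]=\bigoplus_{\mu\in X}R_\mu,\qquad R_\mu=\BC[G]_{\le\mu}\,e^\mu .
\]
This is a normal domain with $R_0=\BC$. We set
\[
t_i=e^{\alpha_i},\qquad E_i=\BC[G]_{\omega_i}e^{\omega_i},\qquad D^i_{u,v}=\Delta_{u\omega_i,v\omega_i}e^{\omega_i},\qquad D_{u,v}=\prod_{i\in I}D^i_{u,v}.
\]
The quotient $\bar R=R/(t_1,\dots,t_r)$ is $\bigoplus_{\lambda\in X^+}\BC[G]_\lambda$ with the Cartan product. It is a domain generated in the degrees $\omega_i$. Hence $R$ is generated by the $t_i$ and the $E_i$.

\subsection{The seeds}\label{sec:seeds}
Let $N=\ell(w_0)$ and let $\bfi=(i_1,\dots,i_{2N})$ be a double reduced word for $(w_0,w_0)$. We view it as a path $(u_m,v_m)_{0\le m\le 2N}$ from $(e,w_0)$ to $(w_0,e)$. A letter $-i$ replaces $u$ by $us_i>u$, and a letter $i$ replaces $v$ by $vs_i<v$. Write $D^j_m=D^j_{u_m,v_m}$. Then $D^j_m=D^j_{m-1}$ unless $j=|i_m|$.

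Put $i_{-j}=-j$ for $j\in I$. For $k\in[-r,-1]\sqcup[1,2N]$, let $\ve_k$ be the sign of $i_k$, and let $k^+$ be the least $m>k$ with $|i_m|=|i_k|$, or $\infty$ if there is none. The seed $\wt\bfs(\bfi)$ has the variables $x_k=D^{|i_k|}_{\max(k,0)}$ and additional frozen variables $x_{i'}=t_i$ for $i\in I$. The vertex $k$ is mutable if $0<k<k^+<\infty$. The nonzero entries of the exchange matrix are
\begin{equation}\label{eq:B}
b_{pk}=\begin{cases}
-\ve_k&k=p^+,\\
\ve_p&p=k^+,\\
-\ve_ka_{|i_p||i_k|}&p<k<p^+<k^+,\ \ve_k=\ve_{p^+},\\
&\text{or }p<k<k^+<p^+,\ \ve_k\ne\ve_{k^+},\\
\ve_pa_{|i_p||i_k|}&k<p<k^+<p^+,\ \ve_p=\ve_{k^+},\\
&\text{or }k<p<p^+<k^+,\ \ve_p\ne\ve_{p^+},
\end{cases}
\end{equation}
and $b_{i'k}=\ve_k$ if $|i_k|=i$ and $\ve_k\neq\ve_{k^+}$. This is the matrix of \cite{BFZ05,BZ05} for the framed diagram of \cite{SY25}, in which a new vertex $i'$ is joined to each $i$.

\begin{thm}[{\cite[Section~3]{SY25}}]\label{thm:SY}
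The seeds $\wt\bfs(\bfi)$ are mutation equivalent, and their upper cluster algebra $\bU$ equals $R$.
\end{thm}

The map $e^\mu\mapsto1$ takes $\wt\bfs(\bfi)$ to the seed of \cite{BFZ05} for $G$. The matrix of that seed has full rank, its cluster variables are $T\times T$-eigenvectors, and all its clusters are log-canonical for the standard Poisson bracket (see \cite{BFZ05} and \cite[Chapter~4]{GSV10}). By \eqref{eq:B} each $\hat y_k$ has degree $0\in X$, so every cluster variable of $\bA$ is homogeneous.

Some path passes through any given $(u,v)$, so every $D^i_{u,v}$ is a cluster variable. As in \cite{IOS23}, it follows that
\begin{equation}\label{eq:min}
R_{\omega_i}=E_i\subset\bA\qquad\text{if $i$ is minuscule.}
\end{equation}

\begin{lemma}\label{lem:indep}
The cluster variables other than the $t_i$ have linearly independent images in $\bar R$. In particular, their degrees lie in $X^+\setminus\{0\}$.
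\end{lemma}

\begin{proof}
Choose $\bfi$ with all positive letters first, so that all $b_{i'k}\geq0$. Since $F$ has constant term $1$, the monomial $F_{\rm trop}(y)$ in \eqref{eq:sep} does not involve the $t_i$. As the matrix has full rank, we can totally order the group of Laurent monomials so that all $\hat y_k<1$. After setting all $t_i=0$ in $\bLP(\wt\bfs(\bfi))$, the variable \eqref{eq:sep} therefore has leading monomial $x^g/F_{\rm trop}(y)$. These monomials differ from each other and from the frozen variables. Since $R\subset\bLP(\wt\bfs(\bfi))$, the specialization factors through $\bar R$. This proves the first claim. The second follows because $\bar R$ is graded by $X^+$ and $R_0=\BC$.
\end{proof}

\subsection{Unipotent cells}
For $w\in W$, let $\CO(w)\subset\BC[U^-]$ be the algebra of functions invariant under left multiplication by $U^-\cap\bar wU^-\bar w^{-1}$. Restriction identifies it with $\BC[U^-\cap\bar wU^+\bar w^{-1}]$. The next result is \cite[Theorem~B]{GY21} at $q=1$. In simply laced types it is due to Gei\ss, Leclerc and Schr\"oer \cite{GLS11}.

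\begin{thm}\label{thm:GY}
Let $(j_1,\dots,j_l)$ be a reduced word for $w$. Take the seed with variables $\Delta_{s_{j_1}\cdots s_{j_k}\omega_{j_k},\omega_{j_k}}|_{U^-}$ for $1\le k\le l$, whose matrix is given by \eqref{eq:B} for the word $(-j_1,\dots,-j_l)$ and the rows $p\geq1$. Its cluster variables generate $\CO(w)$, with no frozen variable inverted.
\end{thm}

\subsection{The wonderful compactification}\label{sec:wond}
We refer to \cite[Section~6.1]{BK05} and \cite{Bri07}. The variety $\bfX$ is the closure of the image of $G$ in $\prod_i\mathbb P(\End V(\omega_i))$. Let $\CL_{\omega_i}$ be the pullback of $\CO(1)$ from the $i$-th factor, and define $\CL_\lambda$ by additivity. Pullback to $G$ identifies $H^0(\bfX,\CL_\lambda)$ with $R_\lambda$, compatibly with products.

The $T\times T$-fixed points of $\bfX$ are the tuples $([\bar uP_i\bar v^{-1}])_{i}$, where $P_i$ is the projector onto the highest weight line. The section $D_{u,v}$ is nonzero at this point. The common zero set of all $D_{u,v}$ is thus a closed $T\times T$-stable subset without fixed points. So it is empty:
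\begin{equation}\label{eq:cover}
\bfX=\bigcup_{u,v\in W}\{D_{u,v}\neq0\}.
\end{equation}

The \emph{nondegenerate locus} $\Env^{\rm nd}G$ is the set of points of $\Env G$ at which no $E_i$ vanishes identically. It contains the unit group $\{t_1\cdots t_r\ne0\}$ and maps to $\bfX$. By \eqref{eq:cover}, it is the union of the subsets $\{D_{u,v}\neq0\}$ of $\Env G$.

\section{Normalization of the cluster algebra}

\subsection{Translated big cells}

\begin{prop}\label{prop:local}
For all $u,v\in W$ we have $\bA[D_{u,v}^{-1}]=R[D_{u,v}^{-1}]$.
\end{prop}

\begin{proof}
Put $C=\bA[D_{u,v}^{-1}]$. Write a general element of $G$ as
\[
g=\bar u\,nhn'\,\bar v^{-1},\qquad n\in U^-,\ h\in T,\ n'\in U^+ ,
\]
so that $D^j_{u,v}=h^{\omega_j}e^{\omega_j}$. Any $f\in\BC[G]_{\le\mu}$ is a sum of terms $a(n)h^\nu b(n')$ with $a\in\BC[U^-]$, $b\in\BC[U^+]$ and $\nu\le\mu$. Moreover
\[
h^\nu e^\mu=e^{\mu-\nu}\prod_j(D^j_{u,v})^{\langle\alpha_j^\vee,\nu\rangle}\in C.
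\]
So it suffices to show that $C$ contains all functions $a(n)$ and $b(n')$.

Choose $\bfi$ whose path passes through $(e,v)$, $(u,v)$ and $(w_0,v)$, at positions $p''\le p\le p'$. The letters in positions $p''+1,\dots,p'$ are negative. If $p''<k<k^+\le p'$ and $i=|i_k|$, then \eqref{eq:B} gives
\begin{equation}\label{eq:yhat}
\hat y_k=\frac{D^i_{k-1}}{D^i_{k^+}}\prod_{j\ne i}\Bigl(\frac{D^j_{k^+}}{D^j_{k-1}}\Bigr)^{-a_{ji}} .
\end{equation}
In particular no $t_j$ occurs. Put $z_m=u^{-1}u_m\in W$.

First let $p\le m\le p'$. The $z_m$ are the partial products of a reduced word for $u^{-1}w_0$, and $\bar u_m=\bar u\bar z_m$. Hence
\[
D^j_m/D^j_p=\Delta_{z_m\omega_j,\omega_j}(n).
\]
Mutate only at the vertices $k$ with $p<k<k^+\le p'$. By \eqref{eq:yhat}, the resulting cluster variables are homogeneous Laurent polynomials in the $D^j_m$ with $p\le m\le p'$. The substitution $D^j_m\mapsto D^j_m/D^j_p$ multiplies each of them by a Laurent monomial in the $D^j_p=D^j_{u,v}$, so the results lie in $C$. On the other hand, this substitution sets the unmutated variables $D^j_p$ equal to $1$ and turns the rest of this piece of $\wt\bfs(\bfi)$ into the seed of Theorem~\ref{thm:GY} for $u^{-1}w_0$. Thus $a(n)\in C$ for all $a\in\CO(u^{-1}w_0)$.

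Next let $m$ decrease from $p$ to $p''$. The $z_m$ are now the partial products of a reduced word for $u^{-1}$, and $\bar u=\bar u_m\overline{z_m^{-1}}$. Let $\sigma$ be conjugation by an element of $T$ on which every simple root equals $-1$. Then $\sigma(\bar s_i)=\bar s_i^{-1}$, so $\sigma(\overline{z_m^{-1}})=\bar z_m^{-1}$. Since $\sigma$ preserves $\Delta^{\omega_j}$, we get
\[
D^j_m/D^j_p=\Delta^{\omega_j}(\overline{z_m^{-1}}\,n)=\Delta_{z_m\omega_j,\omega_j}(\sigma(n)).
\]
Reversing the path exchanges the positions $k-1$ and $k^+$ in \eqref{eq:yhat}, so it only negates the matrix. The previous argument therefore applies to the vertices with $p''<k<k^+\le p$. As $\sigma$ preserves $\CO(u^{-1})$, it gives $a(n)\in C$ for all $a\in\CO(u^{-1})$.

The two algebras obtained are $\BC[U_1\backslash U^-]$ and $\BC[U_2\backslash U^-]$, where $U_1=U^-\cap\bar u^{-1}U^+\bar u$ and $U_2=U^-\cap\bar u^{-1}U^-\bar u$. We have $U_1\cap U_2=1$ and $U_1U_2=U^-$. Hence
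\[
U^-\longrightarrow (U_1\backslash U^-)\times(U_2\backslash U^-)
\]
is a bijective morphism of smooth varieties, and so an isomorphism. Thus the two algebras generate $\BC[U^-]$, and $a(n)\in C$ for every $a$.

Finally, the transpose of \cite{FZ99} satisfies $g^T=\bar v\,n'^Thn^T\bar u^{-1}$ and $\Delta_{\gamma,\delta}(g)=\Delta_{\delta,\gamma}(g^T)$. Take a path through $(u,w_0)$, $(u,v)$ and $(u,e)$. On this block of positive letters, $\hat y_k$ is the inverse of the right side of \eqref{eq:yhat}. Read backwards, the block is thus the one treated above, for $g^T$ and the pair $(v,u)$. The same argument gives $b(n')\in C$ for every $b\in\BC[U^+]$.
\end{proof}

\subsection{Finiteness}

\begin{thm}\label{thm:norm}
\begin{enumerate}
\item The algebra $\bA$ is finitely generated and $R$ is its normalization.
\item The map $\Env^{\rm nd}G\to\Spec\bA$ is an open immersion, and the complement of $\Env^{\rm nd}G$ in $\Env G$ has codimension at least two.
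\item There is $\lambda_0\in X^+$ such that $R_\lambda\subset\bA$ for all $\lambda\in\lambda_0+X^+$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R^+=\bigoplus_{\lambda\in X^+}R_\lambda$, and let $P\subset R^+\cap\bA$ be the subalgebra generated by the $D^i_{u,v}$. The ring $R^+$ is the ring of regular functions on the total space $\mathbf E$ of $\bigoplus_i\CL_{\omega_i}^{-1}$. By \eqref{eq:cover}, the $D^i_{u,v}$ embed $\mathbf E$ as a subbundle of a trivial bundle $\bfX\times\BC^d$. So $\mathbf E\to\BC^d$ is proper, and $R^+$ is a finite $P$-module.

Since $R=R^+[t_1,\dots,t_r]$, the ring $R$ is finite over the noetherian subring $P[t_1,\dots,t_r]$ of $\bA$. Hence $\bA$ is finitely generated and $R$ is finite over it. The two rings have the same fraction field and $R$ is normal. This proves (1).

The first claim of (2) follows from Proposition~\ref{prop:local} and Section~\ref{sec:wond}. The complement of $\Env^{\rm nd}G$ lies in the union of the divisors $\{t_j=0\}$. These are irreducible, because $\pi$ is flat with irreducible fibres. No $E_i$ is contained in $t_jR$, so each of these divisors meets $\Env^{\rm nd}G$. This proves (2).

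The conductor $\mathfrak c=\{y\in R\mid yR\subset\bA\}$ is an ideal of $R$. By Proposition~\ref{prop:local} and finiteness, it contains a power of each $D_{u,v}$. So its zero set misses $\Env^{\rm nd}G$, and the Nullstellensatz gives $(E_1\cdots E_r)^m\subset\mathfrak c$ for some $m$. Consequently $P_\nu\subset\mathfrak c$ for all $\nu\in m\rho+X^+$. Let $R^+$ be generated over $P$ in degrees $\mu_1,\dots,\mu_s\in X^+$, and put $\lambda_0=m\rho+\sum_k\mu_k$. For $\lambda\in\lambda_0+X^+$ we obtain $R_\lambda=\sum_kP_{\lambda-\mu_k}R_{\mu_k}\subset\bA$.
\end{proof}

\section{An obstruction to cluster generation}

\subsection{Log-finite functions}
Choose root vectors with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$, and let $\varphi_\alpha:SL_2\to G$ be the corresponding homomorphism. It is a closed embedding, since $G$ is simply connected. For $\xi\in\operatorname{Lie}G$, let $\xi^Lf(g)$ and $\xi^Rf(g)$ be the derivatives at $s=0$ of $f(g\exp s\xi)$ and $f(\exp(s\xi)g)$. Up to a constant, the standard Poisson bracket on $G$ is given by the bivector
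\begin{equation}\label{eq:poisson}
\sum_{\alpha>0}d_\alpha\,\bigl(e_\alpha^L\wedge e_{-\alpha}^L-e_\alpha^R\wedge e_{-\alpha}^R\bigr),\qquad d_\alpha=(\alpha,\alpha)/2 .
\end{equation}
The standard bracket on $R$ is $\{fe^\lambda,f'e^\mu\}=\{f,f'\}e^{\lambda+\mu}$. By Section~\ref{sec:seeds}, the cluster structure of Song and Ye is compatible.

\begin{definition}
A nonzero $x\in\BC[G]$ is \emph{log-finite} if the derivation $\partial_x=x^{-1}\{x,\cdot\}$ of $\BC[G][x^{-1}]$ is locally finite.
\end{definition}

\begin{lemma}\label{lem:lf}
If $y=xe^\lambda$ is a cluster variable of a compatible cluster structure on $R$, then $x$ is log-finite.
\end{lemma}

\begin{proof}
The derivation $y^{-1}\{y,\cdot\}$ acts diagonally on the Laurent monomials in a cluster containing $y$. The ring $R[y^{-1}]$ is a stable subspace of their span, so the derivation is locally finite on it. Now apply the surjective Poisson homomorphism $R[y^{-1}]\to\BC[G][x^{-1}]$ given by $e^\mu\mapsto1$.
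\end{proof}

We say that $x$ has \emph{weight $(\mu,\mu)$} if $x(hgh')=h^\mu h'^\mu x(g)$ for $h,h'\in T$.

\begin{lemma}\label{lem:rigid}
Let $x$ be log-finite of weight $(\mu,\mu)$. Let $w\in W$ and let $\beta$ be a positive root such that $w\beta>0$, $w\mu=\mu$ and $\langle\beta^\vee,\mu\rangle=0$. If $x(\bar w)\ne0$, then $x$ is constant on $\bar w\varphi_\beta(SL_2)$.
\end{lemma}

\begin{proof}
Let $\psi=\bar w\varphi_\beta:SL_2\to G$. For $h\in\ker\beta\subset T$, the map $g\mapsto w(h)gh^{-1}$ preserves $x$ and fixes the image of $\psi$ pointwise. Hence on this image $e^L_\alpha x=0$ unless $\alpha=\pm\beta$, and $e^R_\alpha x=0$ unless $\alpha=\pm w\beta$. Also $\operatorname{Ad}\bar w$ takes $e_\beta\wedge e_{-\beta}$ to $e_{w\beta}\wedge e_{-w\beta}$. Since $w\beta>0$, formula \eqref{eq:poisson} gives
\[
\psi^*\{x,f\}=d_\beta\{\psi^*x,\psi^*f\}_{SL_2}\qquad\text{for all }f\in\BC[G].
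\]
As $\psi^*$ is surjective, the nonzero function $\psi^*x$ is log-finite on $SL_2$.

Use coordinates $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on $SL_2$. The function $\psi^*x$ is invariant under the diagonal torus on both sides, so it is a polynomial $p(z)$ in $z=bc$. By \eqref{eq:poisson}, $\{z,a\}=2za$. Therefore
\[
\partial_{p(z)}^{\,m}(a)=\bigl(2zp'(z)/p(z)\bigr)^ma\qquad(m\geq0).
\]
Local finiteness forces $zp'/p$ to be algebraic over $\BC$, hence constant. Since $p(0)=x(\bar w)\neq0$, this constant is $0$. So $p$ is constant.
\end{proof}

\subsection{Non-minuscule weights}

\begin{prop}\label{prop:obs}
Let $i$ be a non-minuscule vertex which is not the long vertex of a component of type $G_2$. There is a nonzero linear form $\phi$ on $\BC[G]_{\omega_i}$ such that $\phi(x_{\omega_i})=0$ for every log-finite $T\times T$-eigenvector $x\in\BC[G]_{\le\omega_i}$.
\end{prop}

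\begin{proof}
There is a connected subdiagram $S\ni i$, not of type $A$, on which $\omega_i$ restricts to the highest short root $\theta$ of $S$. (In a simply laced diagram all roots count as short.) Explicitly:
\begin{itemize}
\item in type $B_n$ take $\{i,\dots,n\}$, and in types $C_n$ and $D_n$ take $\{i-1,\dots,n\}$;
\item in type $E_n$ take $\{1,\dots,7\}$, $\{1,\dots,6\}$, $\{1,\dots,5\}$, $\{1,\dots,8\}$ for $i=1,2,3,8$ respectively, and $\{2,\dots,i+1\}$ for $4\le i<n$;
\item in type $F_4$ take $\{1,2,3\}$, $\{2,3\}$, $\{2,3,4\}$, $\{1,2,3,4\}$ for $i=1,2,3,4$ respectively, and in type $G_2$ take $\{1,2\}$.
\end{itemize}
Let $G_S$ be the derived group of the corresponding Levi subgroup and $W_S$ its Weyl group. The weight $\mu=\omega_i-\theta$ is dominant and orthogonal to the roots of $S$. The weight space $Z=V(\omega_i)_\mu$ is the zero weight space of the simple $G_S$-module of highest weight $\theta$. The nonzero weights of that module are the short roots of $S$, each with multiplicity one. So $W_S$ acts on $Z$, long reflections act trivially, and short reflections act nontrivially.

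Let $x\in\BC[G]_{\le\omega_i}$ have weight $(\mu,\mu)$. If $x_\lambda\ne0$, then $0\le\lambda-\mu\le\theta$ and $\lambda-\mu$ is dominant for $S$. As $\theta$ is the least nonzero dominant element of the root lattice of $S$, we get $\lambda\in\{\mu,\omega_i\}$. The component $x_\mu$ is constant on $G_S$, and $x_{\omega_i}$ corresponds to some $C\in\End Z$. Hence the value of $x$ at any lift of $w\in W_S$ to $G_S$ is
\begin{equation}\label{eq:tr}
x(w)=c+\operatorname{tr}_Z(Cw)
\end{equation}
for a constant $c$. Suppose that $x$ is log-finite. The Bruhat order is generated by the relations $w<ws_\beta$ with $\beta,w\beta>0$. So Lemma~\ref{lem:rigid} gives, in $W_S$,
\begin{equation}\label{eq:mono}
x(w)\neq0,\ w\le w'\quad\Longrightarrow\quad x(w')=x(w).
\end{equation}

We claim that there is a short vertex $j$ of $S$, independent of $x$, with $x(s_j)=x(e)$. If $x(s_j)=0$, this equality follows from \eqref{eq:mono}. So in each of the two cases below we may assume $x(s_j)\neq0$.

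If $S$ is not simply laced, choose $j$ adjacent to a long vertex $k$. Then $s_js_ks_j\geq s_j$ acts trivially on $Z$. By \eqref{eq:mono} and \eqref{eq:tr}, $x(s_j)=x(s_js_ks_j)=x(e)$.

If $S$ is simply laced, then $Z$ is the reflection representation. Choose $j$ with two distinct neighbours $k,l\in S$. The root $\beta=\alpha_k+\alpha_j+\alpha_l$ is orthogonal to $\alpha_j$, so $(1-s_\beta)(1-s_j)=0$ on $Z$. By \eqref{eq:tr},
\[
x(e)=x(s_j)+x(s_\beta)-x(s_\beta s_j).
\]
Since $s_j<s_\beta<s_\beta s_j$, the right side equals $x(s_j)$ by \eqref{eq:mono}. This proves the claim.

For $f\in\BC[G]_{\omega_i}$, let $f'$ be its component of weight $(\mu,\mu)$, and put $\phi(f)=f'(s_j)-f'(e)$. This form is nonzero because $s_j\neq1$ on $Z$. It kills eigenvectors of all other weights, and for $x$ as above $\phi(x_{\omega_i})=x(s_j)-x(e)=0$.
\end{proof}

\begin{thm}\label{thm:env}
The following are equivalent.
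\begin{enumerate}
\item $\bA=R$.
\item $R$ is generated by the cluster variables of some compatible cluster structure.
\item $G$ is a product of special linear groups.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:min}, (3) implies (1), and (1) clearly implies (2). Assume (2). If (3) fails, there is a vertex $i$ as in Proposition~\ref{prop:obs}. The ring $\bar R$ is graded by $X^+$, and $\omega_i$ is not a sum of two nonzero dominant weights. So $\bar R_{\omega_i}=\BC[G]_{\omega_i}$ is spanned by the images of the cluster variables of degree $\omega_i$. This contradicts Lemma~\ref{lem:lf} and Proposition~\ref{prop:obs}.
\end{proof}

\begin{example}\label{eg:B2}
Let $G=Spin_5$, and let $x$ be the central entry of the $5\times5$ matrix of $g$ in a weight basis of $V(\omega_1)$. Here $\mu=0$ and $j=2$. We have $x(e)=1$ and $x(s_2)=-1$, so $\phi(x)\ne0$ and $xe^{\omega_1}\notin\bA$.
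\end{example}

\section{Flat reductive monoids}

\subsection{Base change}
Let $M$ be a flat reductive monoid with semisimple part $G$. Its abelianization is a toric monoid $\Spec\BC[\Gamma]$. By \cite{Vin95} we can fix a presentation
\[
\BC[M]=R\otimes_{\BC[t_1,\dots,t_r]}\BC[\Gamma],\qquad t_i\mapsto\chi_i\in\Gamma .
\]
Let $\bA(M)$ be the subalgebra generated by $\Gamma$ and the image of $\bA$. Let $K=K(M)$ be the set of $i$ for which $\chi_i$ is not invertible in $\Gamma$, and put $J=I\setminus K$.

\begin{rem}
In \cite[Section~4]{SY25}, $\Gamma$ is $\BN^m$ or $\BZ^m$, and $\chi_i=(f_{il})_l$ with $f_{il}\geq0$. The seed used there replaces the rows $(b_{i'k})_k$ by the rows $(\sum_if_{il}b_{i'k})_k$. For the word in the proof of Lemma~\ref{lem:indep}, all these rows are nonnegative and do not contribute to $F_{\rm trop}$. By \eqref{eq:sep}, the mutable cluster variables of that seed are the images of those of $\bA$. So $\bA(M)$ is its ordinary cluster algebra, with the $m$ new frozen variables inverted when $\Gamma=\BZ^m$.
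\end{rem}

\subsection{The classification}

\begin{thm}\label{thm:flat}
We have $\bA(M)=\BC[M]$ if and only if \eqref{eq:star} holds.
\end{thm}

\begin{proof}
Let $\mathfrak p\subset R$ be the ideal generated by the $t_k$ for $k\in K$ and the $t_j-1$ for $j\in J$. We prove two statements.
\begin{itemize}
\item[(a)] If \eqref{eq:star} holds, then for each $i$ there is $\gamma\in Q_J^+$ with $e^\gamma E_i\subset\bA$.
\item[(b)] If \eqref{eq:star} fails, then $\bA\to R/\mathfrak p$ is not surjective.
\end{itemize}
In (a), $e^\gamma$ maps to a unit of $\Gamma$, so $\bA(M)=\BC[M]$. For (b), the map $\Gamma\to\BC$ sending units to $1$ and all other elements to $0$ induces a surjection $\BC[M]\to R/\mathfrak p$. It takes $\bA(M)$ into the image of $\bA$, so $\bA(M)\ne\BC[M]$. The algebras $\bA$, $R$ and $R/\mathfrak p\neq0$ are tensor products over the simple factors of $G$. We may therefore assume in (a) and (b) that $G$ is simple.

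\emph{Proof of} (a). If $K=\varnothing$, take for $\gamma$ a large multiple of $2\rho$ and use Theorem~\ref{thm:norm}(3). Let $K\neq\varnothing$. By \eqref{eq:min} we may assume that $i$ is not minuscule. Write $V_k=V(\omega_k)$. If $V_i$ is a summand of $V_{k_1}\otimes\dots\otimes V_{k_m}$ with all $k_a$ minuscule, then
\begin{equation}\label{eq:tensor}
e^\gamma E_i\subset E_{k_1}\cdots E_{k_m}\subset\bA,\qquad\gamma=\omega_{k_1}+\dots+\omega_{k_m}-\omega_i .
\end{equation}
Condition \eqref{eq:star} at a non-minuscule end vertex $l$ says that $K=\{l\}$. This excludes $E_7$, $E_8$, $F_4$ and $G_2$, which have at least two such vertices. It forces $K=\{1\}$ in type $B_n$, $K=\{n\}$ in type $C_n$, and $K=\{2\}$ in type $E_6$. We use the following standard inclusions.
\[
\begin{array}{c|c|c|c}
\text{type}&i&\text{module containing }V_i&\operatorname{supp}\gamma\text{ lies in}\\ \hline
B_n&i<n&V_n^{\otimes2}&\{i+1,\dots,n\}\\
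C_n&i\geq2&V_1^{\otimes i}&\{1,\dots,i-1\}\\
D_n&2\le i\le n-2&V_1^{\otimes i}&\{1,\dots,i-1\}\\
D_n&i\le n-3,\ n-i\text{ even}&V_n^{\otimes2}&\{i+1,\dots,n\}\\
D_n&i\le n-3,\ n-i\text{ odd}&V_{n-1}\otimes V_n&\{i+1,\dots,n\}\\
D_n&n-2&V_l^{\otimes2},\ l\in\{n-1,n\}&\{l\}\\
E_6&2&V_1\otimes V_6&\{1,3,4,5,6\}\\
E_6&3,4&V_1^{\otimes(i-1)}&\{1,3\}\\
E_6&5&V_6^{\otimes2}&\{6\}
\end{array}
\]
In types $B_n$, $C_n$ and $E_6$ the last column avoids $K$. In type $D_n$ every branch at $i$ occurs in the last column, and one of them avoids $K$ by \eqref{eq:star}. So \eqref{eq:tensor} proves (a).

\emph{Proof of} (b). Let $i$ be a non-minuscule vertex all of whose branches meet $K$. In particular $K\neq\varnothing$. We claim that
\begin{equation}\label{eq:max}
(\omega_i+Q_J^+)\cap X^+=\{\omega_i\}.
\end{equation}
Suppose that $\omega_i+\gamma$ is dominant with $0\ne\gamma\in Q_J^+$. The support of $\gamma$ is a nonempty proper subset of $I$. A vertex $k$ outside it and adjacent to it has $\langle\alpha_k^\vee,\gamma\rangle<0$, so $k=i$. Since $I$ is connected, the support is a union of branches at $i$. These avoid $K$, a contradiction.

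If $G$ has type $G_2$ and $i=2$, then $J\subset\{2\}$ and $\langle\alpha_1^\vee,\omega_1+m\alpha_2\rangle=1-3m$. So \eqref{eq:max} also holds for the vertex $1$, and we replace $i$ by $1$. In all cases Proposition~\ref{prop:obs} now provides a form $\phi$. Define a nonzero linear form on $R$ by
\[
\Phi(fe^\mu)=\begin{cases}\phi(f_{\omega_i})&\mu\in\omega_i+Q_J^+,\\0&\text{otherwise.}\end{cases}
\]
Since $f_{\omega_i}\neq0$ implies $\mu\geq\omega_i$, we have $\Phi(t_jy)=\Phi(y)$ for $j\in J$ and $\Phi(t_ky)=0$ for $k\in K$. So $\Phi$ vanishes on $\mathfrak p$.

Let $y$ be a product of cluster variables other than the $t_j$. By Lemma~\ref{lem:indep}, each factor has nonzero dominant degree. If $\Phi(y)\ne0$, then $y$ has degree $\omega_i$ by \eqref{eq:max}, so it is a single cluster variable. This contradicts Lemma~\ref{lem:lf} and Proposition~\ref{prop:obs}. Thus $\Phi$ vanishes on $\bA+\mathfrak p$, which proves (b).
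\end{proof}

\begin{example}
In Example~\ref{eg:B2} we have $\omega_1+\alpha_2=2\omega_2$, and $t_2\,xe^{\omega_1}$ is a quadratic polynomial in the entries of the spin representation. So for $G=Spin_5$, the equality $\bA(M)=\BC[M]$ holds exactly when $t_2$ is invertible on $M$.
\end{example}

\section{Quantization}\label{sec:q}

\subsection{The quantum Vinberg monoid}
Let $G$ be simple, $\BA=\BZ[q^{\pm1/2}]$ and $\BK=\BQ(q^{1/2})$. Let $\CO$ be Lusztig's $\BA$-form of the quantized coordinate ring of $G$. Let $\CO_{\le\mu}$ be its intersection with the span of the matrix coefficients of the modules $V_q(\lambda)$, $\lambda\le\mu$. The dual canonical basis is an $\BA$-basis of $\CO$, and each $\CO_{\le\mu}$ is spanned by a subset of it. Base change along $\BA\to\BC$, $q^{1/2}\mapsto1$, takes $\CO_{\le\mu}\subset\CO$ to $\BC[G]_{\le\mu}\subset\BC[G]$ (see \cite[Chapter~29]{Lus93} and \cite{Lus09}). We define the quantized coordinate ring of $\Env G$ as
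\[
R_q=\bigoplus_{\mu\in X}\CO_{\le\mu}\,e^\mu,\qquad e^\mu\text{ central}.
\]
A map of free $\BA$-modules is injective if its specialization is injective. Indeed, a nonzero element of the kernel could be divided by a maximal power of $q^{1/2}-1$ and then specialized.

Fix $\bfi$, and let $\bfs_q$ be the quantum seed of \cite{BZ05}. Its variables $Y_k$ are the quantum minors attached to $\bfi$, and its matrix is \eqref{eq:B}. Oya, Qin and Yakimov \cite{OQY25} proved that
\begin{equation}\label{eq:OQY}
\CO=\bU(\bfs_q)\quad\text{over }\BA.
\end{equation}
Let $\wt\bfs_q$ have the variables $Y_ke^{\omega_{|i_k|}}$ and $t_i$, and the matrix of $\wt\bfs(\bfi)$. Since the $t_i$ are central, this is again a quantum seed. For a Laurent monomial $Y^a$, put $\deg a=\sum_ka_k\omega_{|i_k|}$.

\begin{lemma}\label{lem:qdeg}
Let $f=\sum_ac_aY^a\in\CO$. Then $f\in\CO_{\le\mu}$ if and only if $\deg a\le\mu$ whenever $c_a\neq0$.
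\end{lemma}

\begin{proof}
Choose $b\geq0$ such that $Y^bf$ is a polynomial in the $Y_k$, and put $\nu=\mu+\deg b$. It suffices to show that the maps
\[
\CO/\CO_{\le\mu}\xrightarrow{\ Y^b\cdot\ }\CO/\CO_{\le\nu},\qquad\bigoplus_{a\geq0,\ \deg a\not\le\nu}\BA\,Y^a\longrightarrow\CO/\CO_{\le\nu}
\]
are injective, and we may check this at $q^{1/2}=1$.

For the first map, let $f'\notin\BC[G]_{\le\mu}$, and choose $\lambda\not\le\mu$ maximal with $f'_\lambda\ne0$. The component of $Y^bf'$ in $\BC[G]_{\lambda+\deg b}$ is a product of nonzero elements of the domain $\bar R$, so it is nonzero. For the second map, let $f'\in\BC[G]_{\le\nu}$. By Theorem~\ref{thm:SY}, the Laurent expansion of $f'e^\nu$ in $\wt\bfs(\bfi)$ is polynomial in the $t_i$. This says that every monomial $Y^a$ of $f'$ has $\deg a\le\nu$.
\end{proof}

\begin{thm}\label{thm:qU}
We have $R_q=\bU(\wt\bfs_q)$ over $\BA$.
\end{thm}

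\begin{proof}
The exchange relations are homogeneous. So the variables of any seed mutation equivalent to $\wt\bfs_q$ are the $t_i$ and elements $Ye^\lambda$, where $Y$ runs over the corresponding seed of $\CO$. In particular $\bU(\wt\bfs_q)$ is graded by $X$.

An element $fe^\mu$ lies in the ring $\bLP[t_1^{-1},\dots,t_r^{-1}]$ of such a seed if and only if $f$ lies in the ring $\bLP$ of the corresponding seed of $\CO$ and is homogeneous of class $\mu$ for the induced grading by $X/Q$. The last condition does not depend on the seed. Neither does the order of vanishing along a frozen variable $t_i$, by \cite[Lemma~2.12]{Qin24}. Using \eqref{eq:OQY}, we conclude that $fe^\mu\in\bU(\wt\bfs_q)$ if and only if $f\in\CO$ and every monomial $Y^a$ of $f$ has $\deg a\le\mu$. Lemma~\ref{lem:qdeg} finishes the proof.
\end{proof}

\subsection{Quantum flat monoids}
For $M$ and $\Gamma$ as in Section~5, put $\BK_q[M]=R_q\otimes_{\BA[t_1,\dots,t_r]}\BK[\Gamma]$.

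\begin{thm}\label{thm:qA}
The quantum cluster variables generate $\BK_q[M]$ over $\BK[\Gamma]$ if and only if \eqref{eq:star} holds.
\end{thm}

\begin{proof}
The quantum cluster variables lie in $R_q$, by Theorem~\ref{thm:qU} and the quantum Laurent phenomenon \cite{BZ05}. They are determined by their $g$-vectors and specialize to the classical variables with the same $g$-vectors (see \cite[Section~2.1]{QY25}). So specialization is a degree preserving bijection on cluster variables. We follow the proof of Theorem~\ref{thm:flat}.

If $R_\lambda\subset\bA$, choose a basis of $R_\lambda$ consisting of products of cluster variables. The corresponding quantum products are linearly independent, so they form a $\BK$-basis in degree $\lambda$. Thus \eqref{eq:min} and Theorem~\ref{thm:norm}(3) hold over $\BK$. Tensor product multiplicities over $\BK$ are the classical ones. Hence $R_q\otimes_\BA\BK$ is generated by the $t_i$ and the quantum analogues of the $E_i$, and the proof of (a) applies unchanged.

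For (b), let $i$ be the vertex chosen there. By Lemmas~\ref{lem:indep} and \ref{lem:lf} and Proposition~\ref{prop:obs}, there are fewer than $(\dim V(\omega_i))^2$ cluster variables of degree $\omega_i$. The same is then true of quantum cluster variables. So some nonzero linear form $\phi$ on the matrix coefficients of $V_q(\omega_i)$ kills all their $\omega_i$-components. With this $\phi$, the proof of (b) applies unchanged.
\end{proof}

\end{document}
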